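\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\RR{{\mathbb R}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\k{\kappa}
\def\l{\lambda}
\def\Ad{\operatorname{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Construction and Classification of the Boundary\\ Quantum Field Theories near a Conformal Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove stable and unstable manifold theorems for the renormalization group at a conformal boundary condition. The fixed point is any M\"obius covariant net, possibly non-local, with geometric modular action, discrete conformal spectrum and the Fredenhagen--Hertel compactness property. We construct all Hamiltonians with a pointlike interaction that approach it, at a power rate, at short distances. Locally they are in bi-Lipschitz correspondence with the hermitian boundary fields of dimension less than one. Each gives a local, time translation covariant net on the half-plane with the same bulk and with a locally normal ground state. If there are no marginal fields, no rate has to be assumed, and the nearby Hamiltonians that flow to the fixed point at long distances form a Lipschitz graph whose codimension is the number of relevant fields. No perturbation series is used. The results apply to all boundary conditions of the unitary minimal models, to $SU(n)$ current algebras and, granted the compactness property, to line defects in any dimension.
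\end{abstract}

\section{Introduction}
A two-dimensional Conformal Field Theory admits many boundary conditions that are not conformal. According to Wilson's picture \cite{WK}, applied to boundaries in \cite{AL}, the renormalization group organizes them around the conformal ones. The theories that emanate from a fixed point should be labelled by its relevant boundary fields, and one should fall into it after tuning one parameter for each such field. Witten's open string field theory \cite{W} also presupposes a space of boundary theories whose tangent vectors are boundary fields, and short distance divergences are the obstacle to defining it \cite{LiW}.

Longo and Witten \cite{LW} gave an Operator Algebraic framework for this space. They built time translation covariant nets on the half-plane $M_+$, locally isomorphic to a conformal one, from inner functions and second quantization. Further families, also based on free fields, were found in \cite{Bi,BT}. Our purpose is to prove Wilson's picture in this framework, at a general interacting fixed point.

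Here is the set up. By Longo and Rehren \cite{LR}, a conformal boundary condition is described by a M\"obius covariant net $\B$ on the time axis, where $\B(I)$ contains the observables in the triangle of $M_+$ with base $I$. Let $P$ generate time translations. We call a semibounded selfadjoint operator $H$ a \emph{local Hamiltonian of range} $\rho\ge0$ if
\begin{equation}\label{local}
e^{itH}e^{-itP}\in\B(I)\qquad\text{whenever } t\ge0\ \text{ and }\ I\supset[-\rho,t+\rho]\ .
\end{equation}
Nothing is assumed about the domain or the form of $H$. Range zero means that only the boundary condition has been changed. The renormalization group is the exact rescaling $H_\tau=e^{\tau}D_\tau^*HD_\tau$, with $D_\tau$ the dilation by $e^\tau$, and we compare Hamiltonians by the norm distance of their resolvents.

Our first result, Theorem \ref{UV}, classifies the Hamiltonians of range zero for which $H_\tau\to P$ at a power rate as $\tau\to-\infty$. For every small hermitian field $\f$ with components of dimension $h<1$ there is exactly one such Hamiltonian near $P$ with renormalized coupling $\f$, and $H=P+\f(0)$ to first order. Up to rescaling there are no others. Our second result, Theorem \ref{IR}, constructs the critical surface when no field has dimension one. It follows that such a fixed point is infrared stable if and only if its only relevant field is the identity.

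Relevant boundary perturbations have mostly been studied by perturbation theory and truncated spectra, see \cite{RRS}. For $h<1/2$ the terms of the series are finite, which is used in \cite{BLZ,Ru}; for $h\ge1/2$ they need renormalization. The closest rigorous results known to us concern an impurity coupled to a \emph{free} field: see \cite{BFS,Ge} for the infrared problem and \cite{HLV,ALLV} for removal of the ultraviolet cutoff in the norm resolvent sense. We know of no earlier existence or classification theorem at a general fixed point.

The main point of the proof is Proposition \ref{blow}: the normalized difference of any two local Hamiltonians close to $P$ is approximately a pointlike field in the sense of Fredenhagen and Hertel \cite{FH,Bo}. Standard subspace analysis shows that these fields form a finite dimensional space. The passage from such a compactness statement to a growth dichotomy is borrowed from geometric analysis \cite{Si}, and the topological tuning of bare couplings goes back to \cite{BS}.

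We do not treat marginal couplings, and we do not determine where a relevant flow ends. The classification concerns theories on the Hilbert space of the fixed point, which may include a finite dimensional impurity. We do not claim that every net of \cite{LW} is of this kind.

\section{Standard subspaces and fields at a point}\label{fields}
Throughout, $I\mapsto\B(I)$ is an isotonous map from the bounded open intervals of $\RR$ to von Neumann algebras on a Hilbert space $\H$. Locality is not assumed. We require the following.
\begin{itemize}
\item[(1)] \emph{Covariance.} There is a positive energy unitary representation $U$ of the universal cover of the M\"obius group with $U(g)\B(I)U(g)^*=\B(gI)$, if $g$ is joined to the identity by a path that keeps $\bar I$ in $\RR$. The conformal Hamiltonian $L_0$ has compact resolvent.
\item[(2)] \emph{Vacuum.} There is a $U$-invariant unit vector $\Omega$, cyclic and separating for every $\B(I)$. The modular group of $(\B(I),\Omega)$ is given by the dilations of $I$, and the modular conjugation acts on $U$ as the reflection associated with $I$ (Bisognano--Wichmann property).
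\item[(3)] \emph{Compactness.} Let $\Sigma_E$ be the unit ball of the spectral subspace $P\le E$. For all $E$ and $I$, the functionals $(\xi,\cdot\,\xi)$, $\xi\in\Sigma_E$, form a norm precompact subset of $\B(I)_*$.
\end{itemize}
Property (3) is the Fredenhagen--Hertel condition, see \cite{BP}. By polarization it extends to the functionals $(\xi,\cdot\,\xi')$. Models are given in Section \ref{models}. We do not ask that $\Omega$ be the only invariant vector. Thus with $\B$ also $\B\otimes M_N(\mathbb C)$ is allowed, with the trace vector in the second factor.

We write $\B_\rho=\B(-\rho,\rho)$, $\a_t=\Ad e^{itP}$, $G_0=(1+P)^{-1}$ and $\hat f(p)=\int f(t)e^{ipt}dt$. Decomposing $U$ by lowest weights gives
\begin{equation}\label{dec}
\H=W_0\oplus\bigoplus_{h>0}L^2(\RR_+,dp;W_h)\ .
\end{equation}
The $W_h$ are finite dimensional, and only finitely many weights lie below any bound. $U$ is trivial on $W_0$. On the other summands $P$ is multiplication by $p$ and $(D^*_\tau\xi)(p)=e^{-\tau/2}\xi(e^{-\tau}p)$. Set
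\[
m\equiv\sum_{0\le h<1}\dim W_h\ ,\qquad h_*\equiv\max\{h<1: W_h\ne0\}\ .
\]
The following description of the standard subspace $K(I)\equiv\overline{\B(I)_{\rm sa}\Omega}$ is known, cf.\ \cite{FJ,NO}.

\begin{lemma}\label{std}
There are real forms $W_h^{\RR}$ of $W_h$ such that
\[
K(I)=W_0^\RR\oplus\bigoplus_{h>0}\overline{\{p^{h-1/2}\hat f(p): f\in C_c^\infty(I;W^\RR_h)\}}\ .
\]
For $h>0$, the component of $\xi\in K(I)$ is $p^{h-1/2}\hat f_h(p)$, where $f_h$ is a $W_h^\RR$-valued distribution supported in $\bar I$ that depends continuously on $\xi$.
\end{lemma}
\begin{proof}
By (2) the modular objects preserve each summand of \eqref{dec}. Move $I$ to $(0,\infty)$ by a M\"obius transformation. The modular conjugation then commutes with $P$ and the dilations, so it is complex conjugation tensored with an antiunitary of $W_h$. Continuing from $p$ to $e^{i\pi}p$, we see that for $f\in C_c^\infty((0,\infty);W_h)$ the Tomita operator maps $p^{h-1/2}\hat f$ to $p^{h-1/2}\widehat{\sigma f}$, with $\sigma$ an antilinear involution of $W_h$. Let $W_h^\RR$ be its fixed space.

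The map $f\mapsto p^{h-1/2}\hat f$ intertwines $U$ with the action on densities, which is real, as long as the support stays in $\RR$. So the right hand side is contained in $K(I)$. It is cyclic and invariant under the modular group, hence equal to $K(I)$ \cite{Lo}.

The last statement follows from the estimate
\begin{equation}\label{PW}
\|f\|^2_{H^{-s}}\le C\int_{|p|>1}|p|^{-2s}|\hat f(p)|^2dp
\end{equation}
for distributions supported in a fixed compact set. If \eqref{PW} failed, Montel's theorem would give a non-zero entire function vanishing for real $|p|>1$.
\end{proof}

Let $\Y_\rho$ be the set of operators
\begin{equation}\label{y}
y=\int g(t)\a_t(x)dt\ ,\qquad x\in\B_{2\rho}'\ ,\quad g\in C_c^\infty(-\rho,\rho)\ .
\end{equation}
It is stable under $y\mapsto y^*$ and $y\mapsto\dot y\equiv[P,y]$. For small $t$ we have $\a_t(y)\in\B_\rho'$. Since $\Omega$ is cyclic for $\B'_{2\rho}$, the span of $\Y_\rho\Omega$ is a core for $P^2$.

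By a \emph{field} we mean a sesquilinear form $\f$ on $D(P^2)$, bounded in the graph norm, such that
\begin{equation}\label{field}
\f(\xi,y\xi')=\f(y^*\xi,\xi')\ ,\qquad y\in\Y_\rho\ ,\ \rho>0\ .
\end{equation}
We identify any form bounded in this graph norm with the bounded operator $G_0^2\f G_0^2$, and give it the norm of that operator. So the space $\F$ of fields is a $*$-invariant subspace of $B(\H)$. The renormalization group acts on it by $T_\tau\f=e^\tau\f(D_\tau\cdot,D_\tau\cdot)$. A field has \emph{dimension} $h$ if $T_\tau\f=e^{(1-h)\tau}\f$.

\begin{proposition}\label{fin}
$\F$ is finite dimensional and spanned by fields with dimensions in $[0,2)$. The span $\F_{\rm rel}$ of the fields of dimension less than $1$ has linear dimension at most $m$. If $W_1=0$, there is no non-zero field of dimension $1$.
\end{proposition}
\begin{proof}
Write $\f(\cdot,\Omega)=(\cdot,\eta)$, with $\eta\in(1+P)^2\H$. Since $\f(\xi,y\Omega)=\f(y^*\xi,\Omega)$, the map $\f\mapsto\eta$ is injective. It intertwines $T_\tau$ with $e^\tau D_\tau^*$.

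Let $\f$ be hermitian. By \eqref{field}, $(y\Omega,\eta)$ is real for $y=y^*\in\Y_\rho$. As $K(I)$ is the symplectic complement of $\B(I)'_{\rm sa}\Omega$, we get $\hat g(P)\eta\in K(-2\rho,2\rho)$ for all real $g\in C_c^\infty(-\rho,\rho)$. Let $g$ run through an approximate identity, with $\rho\to0$. By Lemma \ref{std} and \eqref{PW}, $\eta_h=p^{h-1/2}\hat f_h$ with $f_h$ supported at $0$, so $\hat f_h$ is a polynomial.

Hence, for any field, $\eta$ is a sum of a vector in $W_0$ and of terms $p^{h+n-1/2}w$ with $h>0$, $w\in W_h$ and $n=0,1,\dots$ As $G_0^2\eta\in\H$, we have $h+n<2$. Such a term is an eigenvector of $e^\tau D_\tau^*$ with eigenvalue $e^{(1-h-n)\tau}$, and all claims follow.
\end{proof}

Let $\R$ be the real space of hermitian elements of $\F_{\rm rel}$. We shall see that $\dim\R=m$. We fix a weak operator continuous linear projection
\[
\pi:B(\H)\to\F_{\rm rel}
\]
that commutes with $*$ and annihilates the fields of dimension at least $1$. It plays the role of a renormalization scheme.

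\section{Local Hamiltonians}
Let $\X_\rho$ be the set of local Hamiltonians of range $\rho$, defined by \eqref{local}. If $H\in\X_\rho$ then $H_\tau\in\X_{\rho e^{-\tau}}$, and $P_\tau=P$. By the Dyson series, $H+a\in\X_\rho$ for selfadjoint $a\in\B_\rho$. Condition \eqref{local} passes to strong resolvent limits.

For $H,H'\ge-1/2$, with resolvents $G=(1+H)^{-1}$ and $G'=(1+H')^{-1}$, set
\[
d(H,H')=\|G-G'\|\ ,\qquad Z(H,H')=G(G'-G)G'\ .
\]
If $\Theta(\xi,\xi')=(H\xi,\xi')-(\xi,H'\xi')$ is the form $H-H'$ on $D(H)\times D(H')$, then $G'-G=G\Theta G'$ and $Z=G^2\Theta G'^2$. Therefore
\begin{equation}\label{scale}
Z(H_t,H'_t)=e^tD_t^*\,w_t(H)Z(H,H')w_t(H')\,D_t\ ,\qquad w_t(x)=\Big(\frac{1+x}{1+e^tx}\Big)^2 .
\end{equation}
The \emph{renormalized coupling} of $H$ is
\[
c(H)\equiv\pi\big(G_0(G_0-G)G_0\big)\in\R\ .
\]
We work in the neighbourhoods
\[
\N_\e\equiv\{H\in\X_\e:\ H\ge-1/2,\ d(H,P)\le\e\}\ ,\qquad \e<1/4\ .
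\]
Note that $H\in\N_\e$ implies $H\ge-\e$.

\subsection{The difference of two Hamiltonians}
We shall use Uhlmann's theorem in the following form \cite{Uh,Al}. If two vectors $\xi,\xi'$ induce functionals at distance at most $\delta^2$ on a von Neumann algebra, there is a contraction $x$ in its commutant with $\|x\xi'-\xi\|\le\delta$ and $\|x^*\xi-\xi'\|\le\delta$.

\begin{proposition}\label{blow}
Let $H_n\neq H_n'$ belong to $\N_{\e_n}$, with $\e_n\to0$, and let $N_n=\|Z(H_n,H'_n)\|$. Along a subsequence, $Z(H_n,H'_n)/N_n$ converges weakly to a field $\f$, and for every $t\ge0$
\begin{equation}\label{lin}
\limsup_n\big\|Z(H_{n,t},H'_{n,t})/N_n-T_t\f\big\|\le4e^{-t}\ .
\end{equation}
\end{proposition}
\begin{proof}
Let $\f_n$ be the form corresponding to $Z(H_n,H_n')/N_n$. Pass to a subsequence with a weak limit $\f$.

\emph{Step 1: $\f$ is a field.} Let $y\in\Y_\rho$, and let $H,H'$ have range less than $\rho$. By \eqref{local}, $e^{itH}ye^{-itH}=\a_t(y)$ for small $t$. So $y$ preserves $D(H)$ and $[H,y]=\dot y$, and the same holds for $H'$. Hence $\Theta(\xi,y\xi')=\Theta(y^*\xi,\xi')$. In terms of
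\[
y^H\equiv(1+H)^2yG^2=y+2\dot yG+\ddot yG^2
\]
this reads $Z\,y^{H'}=\big((y^*)^H\big)^*Z$. Now $y^{H_n}$ and $y^{H_n'}$ tend to $y^P$ in norm. Thus
\begin{equation}\label{almost}
|\f_n(\xi,y\xi')-\f_n(y^*\xi,\xi')|\le o(1)\,\|(1+P)^2\xi\|\,\|(1+P)^2\xi'\|\ ,
\end{equation}
uniformly for $\|x\|\le1$ in \eqref{y}, with $g$ fixed. In particular $\f\in\F$.

\emph{Step 2: convergence is uniform at bounded energy.} The forms $\psi_n=\f_n-\f$ have norm at most $2$, tend weakly to $0$, and satisfy \eqref{almost}. Suppose that $|\psi_n(\xi_n,\xi_n)|\ge\gamma>0$ along a subsequence, with $\xi_n\in\Sigma_E$. Fix $g\in C^\infty_c(-1,1)$ with $g\ge0$ and $\int g=1$. Constants below depend only on $g$ and $E$.

Given $\delta\in(0,1)$, choose a $\delta$-dense set $t_1,\dots,t_l$ in $[-1,1]$. By (3), the vectors $(e^{-it_jP}\xi_n)_j\in\H\otimes\mathbb C^l$ induce a precompact set of functionals on $\B_2\otimes M_l(\mathbb C)$. So there is an index $k$ whose functional is within $\delta^2$ of that of infinitely many $n$. For these $n$, Uhlmann's theorem gives contractions $x_n\in\B_2'$ with
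\[
\|x_ne^{-itP}\xi_k-e^{-itP}\xi_n\|\le C\delta\ ,\qquad
\|x^*_ne^{-itP}\xi_n-e^{-itP}\xi_k\|\le C\delta\ ,\qquad|t|\le1\ .
\]
Put $y_n=\int g(t)\a_t(x_n)dt$. If $\zeta$ is either $y_n\xi_k-\xi_n$ or $y_n^*\xi_n-\xi_k$, then $\|\zeta\|\le C\delta$ and $\|(1+P)^4\zeta\|\le C$. Hence $\|(1+P)^2\zeta\|\le C\sqrt\delta$. Up to errors $O(\sqrt\delta)+o(1)$ we therefore have
\[
\psi_n(\xi_n,\xi_n)\approx\psi_n(\xi_n,y_n\xi_k)\approx\psi_n(y_n^*\xi_n,\xi_k)\approx\psi_n(\xi_k,\xi_k)\ .
\]
The last term tends to $0$, a contradiction for small $\delta$. By polarization, the operators $X_n=G_0^2\psi_nG_0^2$ satisfy $\|v(P)X_nv(P)\|\to0$ for every continuous $v$ vanishing at infinity.

\emph{Step 3.} On $[0,\infty)$ we have $w_t=e^{-2t}+v$, where $0\le v\le w_t\le1$ and $v$ vanishes at infinity. So $\limsup\|w_t(P)X_nw_t(P)\|\le4e^{-2t}$. Since $w_t(H_n)$ and $w_t(H'_n)$ tend to $w_t(P)$ in norm, \eqref{scale} gives \eqref{lin}.
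\end{proof}

\subsection{Comparing two trajectories}
For a pair $H,H'$ we write $d(\tau)=d(H_\tau,H'_\tau)$, $Z(\tau)=Z(H_\tau,H'_\tau)$ and $N(\tau)=\|Z(\tau)\|$. Clearly $N(\tau)\le4d(\tau)$. There is a converse after integrating over scales.

\begin{lemma}\label{int}
If $\tau\ge0$ and $H_\tau,H_\tau'\ge-1/2$, then
\[
d(\tau)\le C\Big(d(0)+N(\tau)+\int_0^\tau N(s)ds\Big)
\]
with a numerical constant $C$.
\end{lemma}
\begin{proof}
Rename $H_\tau,H_\tau'$ as $H,H'$, so that the scales are $r\in[r_0,1]$ with $r_0=e^{-\tau}$. Let $J_r=(1+rH)^{-1}$ and $J_r'=(1+rH')^{-1}$. At scale $r$, the quantities $d$ and $N$ are the norms of $A_r=rJ_r\Theta J_r'$ and $Z_r=rJ_r^2\Theta J_r'^2$. The operators $J_r$, $HG$ and $(1+rH)G$ have norm at most $2$, and likewise for $H'$.

Put $F(r)=J_r^2A_1J_r'^2$. Then $F(1)=GZ_1G'$ and
\[
F'(r)=-\tfrac2r\big(HGJ_rZ_rG'+GZ_rJ'_rH'G'\big)\ .
\]
Moreover $A_1-F(r)=(1-J_r^2)A_1+J_r^2A_1(1-J_r'^2)$, where
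\[
(1-J_r^2)A_1=(1+J_r)\,HG\,A_r\,(1+rH')G'\ ,
\]
and similarly for $A_1(1-J_r'^2)$. Now write $A_1=(A_1-F(r_0))+F(1)-\int_{r_0}^1F'(r)dr$.
\end{proof}

Fix exponents
\begin{equation}\label{exp}
0\le\k<\l<1-h_*\ ,\qquad\text{with }\k>0\text{ if }W_1\ne0\ .
\end{equation}
The next estimate says that two trajectories are controlled by their initial distance and their final couplings.

\begin{theorem}\label{main}
There are $\e_0>0$ and $C_0$ such that, if $H_\tau,H'_\tau\in\N_{\e_0}$ for $0\le\tau\le S$, then
\begin{equation}\label{star}
d(\tau)\le C_0\Big(e^{\k\tau}d(0)+e^{-\l(S-\tau)}\|c(H_S)-c(H'_S)\|\Big)\ ,\qquad0\le\tau\le S\ .
\end{equation}
\end{theorem}
\begin{proof}
Let $u=\|\pi Z\|$, $s=\|Z-\pi Z\|$ and $n=\max(u,s)$, so that $n$ is comparable with $N$. By Proposition \ref{fin} we can choose $\nu$ with $-1<\nu<\k$ and $\nu>1-h$ for all dimensions $h\ge1$ occurring in $\F$. We claim that there are $L,\e_0>0$ such that, for every pair in $\N_{\e_0}$,
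\begin{equation}\label{cone}
s(L)\le e^{\nu L}n(0)\ ,\qquad u(L)\ge e^{\l L}\big(2u(0)-n(0)\big)\ .
\end{equation}
Indeed, as $L\to\infty$, the norm of $T_L$ on $(1-\pi)\F$ is $o(e^{\nu L})$, the norm of $T_L^{-1}$ on $\F_{\rm rel}$ is $o(e^{-\l L})$, and $4e^{-L}=o(e^{\nu L})$. So we can fix $L$ such that, along any subsequence as in Proposition \ref{blow}, \eqref{lin} implies \eqref{cone} for all large indices. If no $\e_0$ worked for this $L$, that proposition would give a contradiction.

Apply \eqref{cone} at the times $S-jL\ge0$, with $j$ a positive integer. If $u\ge s$ at one of them, this remains true at the later ones and at $S$, and $u$ grows by at least $e^{\l L}$ at each step. At any step that ends with $u<s$, the quantity $n$ is multiplied by at most $e^{\nu L}$. By \eqref{scale}, $N$ grows by at most a bounded factor within one step. Therefore
\[
N(\tau)\le C\big(e^{\nu\tau}d(0)+e^{-\l(S-\tau)}u(S)\big)\ .
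\]
Since $\nu<\k$, $\k\ge0$ and $\l>0$, Lemma \ref{int} gives
\begin{equation}\label{pre}
d(\tau)\le C\big(e^{\k\tau}d(0)+e^{-\l(S-\tau)}u(S)\big)\ .
\end{equation}
Finally $c(H)-c(H')=\pi(G_0(G'-G)G_0)$, so
\[
u(S)\le\|c(H_S)-c(H_S')\|+C\e_0\,d(S)\ .
\]
The constants do not increase when $\e_0$ decreases. For small $\e_0$, \eqref{pre} at $\tau=S$ then yields $u(S)\le2\|c(H_S)-c(H_S')\|+e^{\k S}d(0)$. Inserting this in \eqref{pre} proves \eqref{star}.
\end{proof}

\section{Boundary QFT near the fixed point}
From now on we fix $\e\le\e_0$. Constants may depend on $\e$.

\subsection{Tuning the bare couplings}
In the notation of Lemma \ref{std}, consider the map
\[
\xi\in K(-\e,\e)\ \longmapsto\ \big(\xi_0,(\hat f_h(0))_{0<h<1}\big)\in\bigoplus_{h<1}W_h^\RR\ .
\]
It is continuous and onto, so it is also onto on the dense subspace $(\B_\e)_{\rm sa}\Omega$. Choose an $m$-dimensional real space $\V\subset(\B_\e)_{\rm sa}$, containing $1$, such that it is bijective on $\V\Omega$. The elements of $\V$ are the bare interactions.

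\begin{lemma}\label{sep}
There are $\tau_1,\b_0,C_1>0$ with the following property. Let $H,H'\in\N_\e$ be within distance $\b_0$ of $P$, and let $a,a'\in\V$ have norm at most $\b_0$. If $S\ge\tau_1$ and $(H+a)_\tau,(H'+a')_\tau\in\N_\e$ for $0\le\tau\le S$, then
\begin{equation}\label{bare}
\|a-a'\|\le C_1\Big(d(H,H')+e^{-\l S}\big\|c((H+a)_S)-c((H'+a')_S)\big\|\Big)\ .
\end{equation}
\end{lemma}
\begin{proof}
For $a\in\V$ put $a_\tau=e^\tau D_\tau^*aD_\tau$. The components of $a_\tau\Omega$ are $e^\tau(a\Omega)_0$ and $e^{(1-h)\tau}p^{h-1/2}\hat f_h(e^{-\tau}p)$. By the choice of $\V$, for large $\tau$ we have $\|G_0a_\tau\Omega\|\ge C^{-1}e^{(1-h_*)\tau}\|a\|$. So we can fix $\tau_1$ with
\[
\|G_0a_{\tau_1}G_0\|\ge4C_0e^{\k\tau_1}\|a\|\ ,\qquad a\in\V\ .
\]
For $\tau\le\tau_1$, the resolvent of $(H+a)_\tau$ is a smooth function of $(G,a)$ near $(G_0,0)$. If $\b_0$ is small, the resolvent identity thus gives, for the pair $H+a$, $H'+a'$,
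\[
d(0)\le2\|a-a'\|+Cd(H,H')\ ,\qquad d(\tau_1)\ge3C_0e^{\k\tau_1}\|a-a'\|-Cd(H,H')\ .
\]
Insert both in \eqref{star} at $\tau=\tau_1$.
\end{proof}

\begin{proposition}\label{shoot}
We have $\dim\R=m$. There are $\eta,r>0$ with the following property. Let $\b>0$, $S\ge\tau_1$ and $H\in\N_\e$ satisfy
\[
e^{\k S}\b\le\eta\ ,\qquad e^{\l S}\b\ge1\ ,\qquad d(H,P)\le\eta\b\ .
\]
Then for every $\f\in\R$ with $\|\f\|<r$ there is $a\in\V$, $\|a\|\le\b$, such that $(H+a)_\tau\in\N_\e$ for $0\le\tau\le S$ and $c((H+a)_S)=\f$.
\end{proposition}
\begin{proof}
Let $\Lambda:\V\to\R$ be the derivative at $0$ of $a\mapsto c((P+a)_{\tau_1})$. It is injective by \eqref{bare}. Since $\dim\R\le m$, it is an isomorphism.

Let $O$ be the set of $(a,\sigma)\in\V\times[\tau_1,S]$ such that $\|a\|<\b$ and, for all $\tau\in[0,\sigma]$, $(H+a)_\tau\ge-1/2$ and $d((H+a)_\tau,P)<\e$. These conditions imply $(H+a)_\tau\ge-\e$, so $O$ is relatively open. The map $F(a,\sigma)=c((H+a)_\sigma)$ is continuous on $\bar O$.

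Take $\eta$ small. At a point of the relative boundary of $O$ there are two possibilities.
\begin{itemize}
\item $d((H+a)_\tau,P)=\e$ for some $\tau\le\sigma$. Then \eqref{star}, for the pair $H+a$, $P$, gives $\|F\|\ge\e/2C_0$.
\item $\|a\|=\b$. Then \eqref{bare}, with $H'=P$ and $a'=0$, gives $\|F\|\ge e^{\l\sigma}\b/2C_1$.
\end{itemize}
So $F$ has no zero on the boundary, and the Brouwer degree at $0$ of $F(\cdot,\sigma)$ on the slice $O_\sigma$ does not depend on $\sigma$. The slice $O_{\tau_1}$ is the whole ball, and there $F=\Lambda a+O(\eta\b)$. Hence the degree is $\pm1$. On the boundary of $O_S$ we have $\|F\|\ge r\equiv\min(\e/2C_0,1/2C_1)$, so $F(\cdot,S)$ takes every value of norm less than $r$.
\end{proof}

\subsection{The theories with a given ultraviolet limit}
Let $\U$ be the set of $H\in\X_0$ such that $d(H_\tau,P)=O(e^{b\tau})$ as $\tau\to-\infty$, for some $b>0$. Set
\[
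\U_\e\equiv\{H\in\U:\ H_\tau\in\N_\e\text{ for all }\tau\le0\}\ .
\]
Every element of $\U$ is a rescaling of an element of $\U_\e$.

\begin{theorem}\label{UV}
Assume {\rm(1)--(3)} and let $\e$ be small. The coupling $c$ is a bi-Lipschitz homeomorphism of $(\U_\e,d)$ onto a neighbourhood of $0$ in the $m$-dimensional space $\R$ of hermitian relevant fields. Its inverse $\f\mapsto H(\f)$ has the following properties.
\begin{itemize}
\item[$(i)$] $H(\f)$ is a norm resolvent limit of Hamiltonians $P+a_n$, with $a_n\in\B_{\rho_n}$ selfadjoint and $\rho_n\to0$.
\item[$(ii)$] As $\f\to0$, in operator norm,
\[
G_0(1+H(\f))^{-1}G_0=G_0^3-G_0^2\f G_0^2+o(\|\f\|)\ ,
\]
and $c(H(\f)_\tau)=T_\tau\f+o(\|\f\|)$ for each fixed $\tau$.
\end{itemize}
If $W_1=0$, then $\U$ contains every $H\in\X_0$ with $d(H_\tau,P)\to0$ as $\tau\to-\infty$.
\end{theorem}
\begin{proof}
\emph{Rate of convergence.} Let $H\in\U$. Apply Theorem \ref{main} to the pair $H,P$ on an interval $[-S,\tau_0]$, with $\k$ replaced by a positive number smaller than $b$ and $\l$, and with $\tau_0$ sufficiently negative. Letting $S\to\infty$ gives
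\begin{equation}\label{rate}
d(H_\tau,P)=O(e^{\l\tau})\ ,\qquad\tau\to-\infty\ .
\end{equation}
If $W_1=0$ we may use $\k=0$ here, and then $d(H_\tau,P)\to0$ suffices. This proves the last statement.

\emph{Uniqueness.} For $H,H'\in\U_\e$ apply \eqref{star} on $[-S,0]$. By \eqref{rate} the first term is $O(e^{(\k-\l)S})$, so
\begin{equation}\label{lip}
d(H_\tau,H'_\tau)\le C_0e^{\l\tau}\|c(H)-c(H')\|\ ,\qquad\tau\le0\ .
\end{equation}
As $c$ is Lipschitz by definition, it is bi-Lipschitz on $\U_\e$.

\emph{Existence.} Let $\f\in\R$, $\|\f\|<r$. For large $S$, apply Proposition \ref{shoot} with $H=P$ and $\b=e^{-\l S}$, and put $H^S=(P+a)_S=P+a_S$. Then $c(H^S)=\f$, $a_S\in\B_{\e e^{-S}}$, and $H^S_\tau\in\N_\e$ for $-S\le\tau\le0$. By \eqref{star},
\begin{equation}\label{back}
d(H^S_\tau,P)\le C\big(e^{\k(S+\tau)-\l S}+e^{\l\tau}\big)\le2Ce^{\l\tau}\ ,\qquad-S\le\tau\le0\ .
\end{equation}
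For $S'\ge S$, the Hamiltonians $H^S$ and $H^{S'}$ have the same coupling. So \eqref{star} on $[-S,0]$ gives $d(H^S,H^{S'})\le Ce^{(\k-\l)S}$, and the resolvents converge in norm to a positive operator $G$.

For $0<q\le1$ we have $(1+qH^S)^{-1}\to G(q+(1-q)G)^{-1}$ in norm. This limit vanishes on $\ker G$. By \eqref{back} it is within $Cq^\l$ of $(1+qP)^{-1}$, which tends strongly to $1$ as $q\to0$. Hence $\ker G=0$, and $G=(1+H)^{-1}$ for a selfadjoint $H$. Passing to the limit in \eqref{local} and \eqref{back} shows that $H\in\U_\e$. Clearly $c(H)=\f$. For the remaining points of the image, note that $c(H_\tau)\to0$ as $\tau\to-\infty$ and that property $(i)$ is invariant under rescaling. This proves $(i)$.

\emph{First order behaviour.} Let $H_n=H(\f_n)$ with $0\ne\f_n\to0$, and fix $t>0$. By \eqref{lip}, $\|Z(H_{n,-t},P)\|\le Ce^{-\l t}\|\f_n\|$. Apply Proposition \ref{blow} to the pairs $H_{n,-t},P$. Since $T_t$ is bounded on $(1-\pi)\F$ uniformly in $t\ge0$, we get
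\[
\limsup_n\|(1-\pi)Z(H_n,P)\|/\|\f_n\|\le Ce^{-\l t}\ .
\]
As $t$ is arbitrary, the left side is zero. Moreover $Z(H,P)$ differs from $G_0(G_0-G)G_0$ by $O(d(H,P)^2)$. This gives the first formula in $(ii)$, and \eqref{scale} gives the second.
\end{proof}

One of the $m$ parameters is the additive constant in $H$, which corresponds to the identity field.

\subsection{The critical surface}
Here we assume $W_1=0$ and take $\k=0$. Call $H$ \emph{critical} if $H_\tau\in\N_\e$ for all $\tau\ge0$. Requiring a small range is no loss: a fixed rescaling brings into $\N_\e$ all Hamiltonians of a given range that are close enough to $P$.

\begin{theorem}\label{IR}
Assume {\rm(1)--(3)} and $W_1=0$. There are $\b,\delta>0$ such that, for every $H\in\N_\e$ with $d(H,P)\le\delta$, there is exactly one $a(H)\in\V$ of norm at most $\b$ for which $\tilde H=H+a(H)$ is critical. The map $H\mapsto a(H)$ is Lipschitz. Moreover:
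\begin{itemize}
\item[$(i)$] $\sup_{\tau\ge0}d(\tilde H_\tau,P)\le Cd(H,P)$.
\item[$(ii)$] $\tilde H\ge0$ and $\dim\ker\tilde H=\dim W_0$.
\item[$(iii)$] Suppose $W_0=\mathbb C\Omega$. Let $\Psi\in\ker\tilde H$ be a unit vector and $\Psi_\tau=D^*_\tau\Psi$. For $y_0,\dots,y_k\in\B_1'$, the functions
\[
(\Psi_\tau,\,y_0e^{it_1\tilde H_\tau}y_1\cdots e^{it_k\tilde H_\tau}y_k\Psi_\tau)
\]
converge as distributions, when $\tau\to\infty$, to $(\Omega,y_0e^{it_1P}y_1\cdots e^{it_kP}y_k\Omega)$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix a small $\b\le\min(\eta,\b_0)$ and put $\delta=\eta\b$. Consider the set of $a\in\V$, $\|a\|\le\b$, such that $(H+a)_\tau\in\N_\e$ for $0\le\tau\le S$. It is compact, decreases with $S$, and is non-empty by Proposition \ref{shoot}. This proves existence. The coupling is bounded on $\N_\e$, so letting $S\to\infty$ in \eqref{bare} gives uniqueness and the Lipschitz property. In the same way \eqref{star} gives $(i)$.

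Since $\tilde H_\tau\ge-1/2$ for all $\tau$, we have $\tilde H\ge0$. The operators $(1+e^\tau\tilde H)^{-1}$ and $(1+e^\tau P)^{-1}$ converge strongly to the projections onto the two kernels. These projections are therefore at distance at most $\e<1$, which proves $(ii)$.

For small $t_j$ and large $\tau$, the function in $(iii)$ equals $(\Psi,D_\tau yD_\tau^*\Psi)$, where
\[
y=y_0\a_{t_1}(y_1)\cdots\a_{t_1+\dots+t_k}(y_k)\in\B_{1/2}'\ .
\]
The operator $D_\tau yD_\tau^*$ eventually commutes with $\B_1$, for which $\Omega$ is cyclic, and $D_\tau y\Omega\to(\Omega,y\Omega)\Omega$ weakly. So $D_\tau yD_\tau^*\to(\Omega,y\Omega)1$ weakly, and we have convergence for small $t_j$. All the functions are boundary values of uniformly bounded analytic functions on a product of upper half-planes. So is every weak$^*$ limit point, which is therefore determined by its values near $0$.
\end{proof}

\begin{corollary}\label{stable}
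Assume $W_1=0$. The following are equivalent:
\begin{itemize}
\item[$(i)$] every $H\in\N_\e$ close enough to $P$ becomes critical after adding a constant;
\item[$(ii)$] the only relevant fields are the multiples of the identity.
\end{itemize}
In this case every such $H$ has a unique ground state vector, and its long distance limit is the fixed point in the sense of Theorem \ref{IR}$(iii)$.
\end{corollary}
\begin{proof}
If $m=1$ then $\V=\RR1$, and Theorem \ref{IR} applies. If $m>1$, take a small non-scalar $a\in\V$. If $P+a+\mu$ is critical, the bottom of its spectrum is $0$, so $|\mu|\le\|a\|$. This contradicts the uniqueness of $a(P)=0$.
\end{proof}

\subsection{The nets on the half-plane}
Let $\O=I_1\times I_2$ be a double cone of $M_+$ at positive distance from the boundary, with $I_2>I_1$. Let $I_0$ be the open interval between $I_1$ and $I_2$, and $\tilde I$ the smallest interval containing both. The conformal net induced by $\B$ is \cite{LR}
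\[
\B_+(\O)=\B(\tilde I)\cap\B(I_0)'\ .
\]
Given $H\in\X_0$, put $u_t=e^{itH}e^{-itP}$ and define
\[
\Phi_\O=\Ad u_t|_{\B_+(\O)}\quad(t\in I_0)\ ,\qquad\B_H(\O)\equiv\Phi_\O(\B_+(\O))\ .
\]

\begin{proposition}
$\B_H$ is a local net on $M_+$, covariant under $e^{itH}$. It is locally isomorphic to $\B_+$ in the sense of \cite{LW}: the $\Phi_\O$ are compatible with inclusions and intertwine the time translations. If $H\in\U$, the dynamics has a locally normal ground state.
\end{proposition}
\begin{proof}
For $t<t'$ in an interval $I$ we have $u_t^*u_{t'}=\a_t(u_{t'-t})\in\B(I)$. So $\Phi_\O$ does not depend on $t\in I_0$. Enlarging $\O$ shrinks $I_0$, so the $\Phi_\O$ are compatible. The identity $e^{isH}u_t=u_{s+t}e^{isP}$ gives $\Ad e^{isH}\circ\Phi_\O=\Phi_{\O+s}\circ\a_s$. If two double cones are spacelike separated, the interval $\tilde I$ of one lies in the interval $I_0$ of the other. The same $t$ then serves for both, and locality follows from that of $\B_+$.

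Let $H\in\U$, let $E$ be the bottom of its spectrum, and take unit vectors $\xi_n$ with spectral support in $[E,E+1/n]$. As $q\to0$, uniformly in $n$, $\xi_n$ is close to $(1+qH)^{-1}\xi_n$, hence to $(1+qP)^{-1}\xi_n$. So the $\xi_n$ are uniformly approximated by vectors of bounded $P$-energy. By (3), a subsequence of their states converges in norm on every $\B(I)$, to a locally normal state $\omega$ on $\bigcup_I\B(I)$. This algebra contains all the $\B_H(\O)$. The state $\omega$ is invariant under $\Ad e^{itH}$, and
\[
\omega(x^*e^{itH}xe^{-itH})=\lim_n(x\xi_n,e^{it(H-E)}x\xi_n)
\]
is continuous in $t$ with positive spectrum. Thus $\omega$ is a ground state.
\end{proof}

We do not assert that this ground state is unique: a flow may end in a direct sum of boundary conditions.

\subsection{Models}\label{models}
Let $\A$ be a completely rational conformal net and $\B$ an irreducible, possibly non-local, chiral extension of $\A$. These extensions describe the boundary conditions preserving $\A$, and they satisfy (1) and (2) \cite[Sects.\ 2, 3]{LR}. Appendix \ref{comp} proves (3) when $\A$ is a subnet of a free Fermi net in which all sectors of $\A$ occur. This covers $SU(n)_k$, the rational extensions of the $U(1)$-current net used in \cite{LW}, the Virasoro nets with $c<1$ by the coset construction \cite{GKO}, and their tensor products. For all these boundary conditions, with or without a finite dimensional impurity, Theorem \ref{UV} holds unconditionally. So does Theorem \ref{IR} if $W_1=0$.

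\medskip\noindent
{\bf Example.} In the minimal model with $c=1-6/k(k+1)$, $k\ge3$, the boundary condition with Kac label $(1,2)$ contains the Virasoro modules of weights $0$ and $h=(k-1)/(k+1)$. So $m=2$ and $W_1=0$. Apart from the additive constant, the theories with this ultraviolet limit depend on one parameter. These are the $\f_{1,3}$ flows studied in \cite{RRS}, and all have $h\ge1/2$. The label $(1,1)$ has $m=1$, so it is stable by Corollary \ref{stable}. The same is true of the moonshine net, which extends a tensor power of the $c=1/2$ net \cite{KL} and has no weight in $(0,2)$.

\medskip\noindent
{\bf Example.} For a local conformal net in any spacetime dimension, let $\B(I)$ be the algebra of the double cone with axis $I$. If the spectrum of scaling dimensions is discrete with finite multiplicities, then (1) and (2) hold \cite{BGL}, and the weights are scaling dimensions. Assuming (3), Theorem \ref{UV} constructs the line defect generated by any hermitian field of dimension less than $1$. If all non-zero dimensions exceed $1$, Corollary \ref{stable} shows that every weak localized perturbation has a ground state vector.

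\appendix
\section{The compactness condition}\label{comp}
\begin{proposition}
Let $\A$ be a conformal subnet of the even part of the net of finitely many real Fermi fields. Let $\B$ be a finite index extension of $\A$ with the same M\"obius generators. If every irreducible representation of $\A$ in the Hilbert space of $\B$ occurs in the Fermi Fock space, then $\B$ satisfies {\rm(3)}.
\end{proposition}
\begin{proof}
We first show that the unit Fock vectors with $(\xi,P\xi)\le E$ give a precompact set of states on the even Fermi algebra of $I$. It suffices to consider smooth $\xi$. Take two copies $\psi_1,\psi_2$ of the fields, and $\vartheta\in C_c^\infty(\RR)$ equal to $\pi/2$ on $I$. The rotation by the angle $\vartheta(t)$ is a smooth loop, so it is implemented by a unitary $\Gamma$ with
\[
\Gamma^*\psi_2\Gamma=\cos\vartheta\,\psi_2+\sin\vartheta\,\psi_1\ .
\]
Let $\varrho_\xi$ be the density matrix of $\Gamma(\xi\otimes\Omega)$ on the second copy. On the even algebra of $I$ it agrees with the state of $\xi$.

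The stress-energy tensor of the rotated field is $\cos^2\!\vartheta\,\mathsf T_2+\sin^2\!\vartheta\,\mathsf T_1$, plus terms linear in $\psi_2$, plus a multiple of $\vartheta'^2$. In $\xi\otimes\Omega$ only the $\mathsf T_1$ term and the constant contribute. Hence
\[
\operatorname{Tr}(\varrho_\xi L_0)=(\xi,\mathsf T(f)\xi)+{\rm const}
\]
for a fixed $f\in C_c^\infty(\RR)$, where $\mathsf T(1)=P$. For a constant $k>\max f$, the operator $\mathsf T(k-f)$ is bounded below \cite{FeH}. So $\operatorname{Tr}(\varrho_\xi L_0)\le kE+C$. As $L_0$ has compact resolvent, the $\varrho_\xi$ form a trace norm precompact set.

Next, the Hilbert space of $\B$ is a finite sum of irreducible representations of $\A$. Each embeds in Fock space by tensoring with a fixed vector of finite energy in its multiplicity space. So the functionals $(\xi,\cdot\,\xi')$, with $\xi,\xi'\in\Sigma_E$, are precompact on $\A(I)$.

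Finally, let $\mathsf E:\B(I)\to\A(I)$ be the vacuum preserving expectation. By \cite{PP}, $x^*x\le C\,\mathsf E(x^*x)$, and there are finitely many $b_i\in\B(I)$ with $x=\sum_i\mathsf E(xb_i^*)b_i$. The inequality shows that a bounded sequence $x_n\in\B(I)$ with $x_n\Omega\to0$ tends to $0$ uniformly on $\Sigma_E$. Applied to $\a_t(b_i)-b_i$ in a larger interval, this gives $(e^{itP}-1)b_i\xi'\to0$ as $t\to0$, uniformly for $\xi'\in\Sigma_E$. Thus $b_i\Sigma_E$ is uniformly approximated by vectors of bounded energy. The formula
\[
(\xi,x\xi')=\sum_i\big(\xi,\mathsf E(xb_i^*)\,b_i\xi'\big)
\]
now reduces precompactness on $\B(I)$ to precompactness on $\A(I)$.
\end{proof}

\end{document}
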